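# The Limits of Automatic Verification of Computational Reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** When can an algorithm check that a proposed reduction between two fixed problems is correct? Grange, Vehlken, Vortmeier and Zeume showed that this is possible for cookbook reductions of bounded arity if the target problem is first-order definable. We prove the converse for every target that is closed under homomorphisms or under inverse homomorphisms. This includes all constraint satisfaction problems (CSPs), over finite or infinite templates. We also prove an analogue of Rice's theorem. If a finite-template CSP is not first-order definable, then for *every* target the set of correct quantifier-free reductions is empty or undecidable, already in bounded dimension. This applies to reductions from 3-SAT to 3-colourability, and even from 2-colourability to itself. A matching algorithm completes the classification for all pairs of finite-template CSPs that admit a reduction.

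## 1 Introduction

Most textbook reductions replace small parts of an instance by gadgets. Such a reduction has a short description, but its correctness is a statement about infinitely many instances. A tool that grades reductions, or searches for new ones, has to solve the following problem for a source $P$, a target $P^\star$ and a class $\mathcal R$ of candidates.

> *Problem:* $\mathrm{Reduction?}(P,P^\star,\mathcal R)$
> *Input:* A candidate $\rho\in\mathcal R$.
> *Question:* Does $G\in P\Leftrightarrow\rho(G)\in P^\star$ hold for all finite structures $G$?

Grange, Vehlken, Vortmeier and Zeume [6] introduced this problem together with *cookbook reductions*, a language for gadget constructions. They proved decidability for cookbook reductions of bounded arity into first-order definable targets, and for edge gadgets into targets definable in monadic second-order logic. Their undecidability results for fixed problems use quantifiers, unbounded dimension, or a target designed to encode computations. This leaves open whether the full language can be verified for the problems that reductions are actually written for, and where the boundary of decidability lies.

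We locate this boundary for a large class of problems, both from the side of the target and from the side of the source.

- **A dichotomy for targets.** Suppose that $P^\star$ or its complement is closed under homomorphisms. Then cookbook reductions of bounded arity into $P^\star$ can be verified for all sources if and only if $P^\star$ is first-order definable (Theorem 5). No definability or complexity assumption on $P^\star$ is needed. The proof rests on a structure theorem for arbitrary homomorphism-closed classes (Theorem 4).

- **A Rice theorem for sources.** Let $A$ be a finite structure whose CSP is not first-order definable, and let $P^\star$ be any problem. If there is a quantifier-free reduction from $\mathrm{CSP}(A)$ to $P^\star$ at all, then recognising such reductions is undecidable, already in bounded dimension (Theorem 6). The same holds for cookbook reductions on linearly ordered inputs. If the target is also a finite-template CSP, the condition on $A$ is exact (Corollary 9).

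**Related work.** Theorem 6 resembles Hopcroft's classification of the regular languages for which equivalence with a given context-free grammar is decidable [7]. Larose, Loten and Tardif [9] characterised the first-order definable finite-template CSPs, and Larose and Tesson [10] reduced undirected reachability to all others. Dorochko and Wrona [5] extended this hardness to a class of infinite templates.

The closest dichotomy is due to Cuvelier and Morvan [3]: the existence of a homomorphism from an automatic structure to a fixed finite template is decidable exactly in the first-order case. Their input is one infinite structure, which can be built to encode a computation. In Theorem 6, the computation has to run on the instances of a problem that we do not choose.

The product in Section 3 adapts the constructions of [9, 10]. Our unwindings are related to the Cai–Fürer–Immerman covers used by Rossman [15] and to the dissociations of Amarilli and Ceylan [1]. The algorithm in Section 4.3 applies the Ramsey method of [2, 8].

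**Outline.** Section 2 fixes notation. Section 3 introduces the building block shared by both lower bounds. Section 4 contains the classification results, and Section 5 discusses their scope. Two longer proofs are given in the appendix.

## 2 Preliminaries

Schemas are finite and relational, with positive arities. Structures are finite unless stated otherwise. A *fact* is a tuple together with a relation symbol that holds for it. Substructures need not be induced.

Adjacency, degree, distance and connectivity refer to the Gaifman graph, in which distinct elements are adjacent if they occur in a common fact. In a *walk*, consecutive vertices are equal or adjacent. We write $N(Y)$ for the set of neighbours of vertices in $Y$. The *$R$-ball* of $v$ is the graph induced by the vertices at distance at most $R$ from $v$, rooted at $v$.

**Problems.** A *problem* is an isomorphism-closed class of structures. We write $G\to H$ if there is a homomorphism from $G$ to $H$, and put $\mathrm{CSP}(A)=\{G\mid G\to A\}$.

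A problem $C$ is *homomorphism-closed* if $G\in C$ and $G\to H$ imply $H\in C$. It is *bounded* if there is a finite set $\mathcal F$ of structures such that $G\in C$ exactly when $F\to G$ for some $F\in\mathcal F$. Bounded problems are first-order definable. By Rossman's theorem [14], every first-order definable homomorphism-closed problem is bounded.

A problem is *homomorphism-monotone* if it or its complement is homomorphism-closed. Examples are all Boolean Datalog queries and all problems $\mathrm{CSP}(A)$, also for infinite $A$. Complementing both source and target does not change which candidates are correct.

**Reductions.** A *quantifier-free interpretation* $\rho$ has finitely many *sorts*. Each sort $i$ has a dimension $d_i\ge0$ and a quantifier-free formula $\delta_i(x_1,\dots,x_{d_i})$. The elements of $\rho(G)$ are the pairs $(i,\bar a)$ with $G\models\delta_i(\bar a)$. Each target relation is given by one quantifier-free formula per tuple of sorts. The result may be factored by a quantifier-free definable congruence.

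We write $\mathsf{QF}$ for the class of these interpretations, and $\mathsf{QF}_d$ for those with all $d_i\le d$. They correspond to the copying interpretations of [6]. The number of sorts plays the role of the gadget size and is not bounded. Interpretations compose effectively, and dimensions multiply. Each $\rho\in\mathsf{QF}_d$ has the following property.

> (E) If $G'$ is an induced substructure of $G$, then $\rho(G')$ embeds into $\rho(G)$. Any $m$ elements of $\rho(G)$ lie in the image of this embedding for some $G'$ with at most $dm$ elements.

A *cookbook reduction* [6, Section 3.2] consists of instructions $(\mathfrak t,\mathfrak S)$, each of which places a copy of $\mathfrak S$ over every subset of isomorphism type $\mathfrak t$. Its *arity* is the largest size of such a type. We write $\mathsf{CB}_r$ for the cookbook reductions of arity at most $r$. We only need the following sufficient condition.

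**Observation 1.** *A mapping $\rho$ is a cookbook reduction of arity at most $r$ if the following hold.*

1. *The elements of $\rho(G)$ are pairs $(X,j)$ with $X\subseteq\mathrm{dom}(G)$ and $1\le j\le m_X$, where $m_X$ depends only on the isomorphism type of $G[X]$.*
2. *Whether a relation holds for $((X_1,j_1),\dots,(X_k,j_k))$ depends only on $j_1,\dots,j_k$ and the isomorphism type of $(G[\bigcup_i X_i],X_1,\dots,X_k)$.*
3. *Each element and each fact of $\rho(G)$ involves at most $r$ elements of $G$.*

Indeed, take the instructions $(\mathfrak t,\rho(\mathfrak t))$ for all types $\mathfrak t$ of size at most $r$. They prescribe exactly the elements and facts of $\rho(G)$.

**Machines.** A *machine* is a deterministic two-counter machine, started with both counters zero. Each instruction either increments a counter, or branches on whether a counter is zero and decrements it if it is not. Non-halting is $\Pi^0_1$-complete [11].

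## 3 Switches: A building block for reductions that are hard to verify

Both lower bounds use reductions that either preserve a structure or cut it open. Which of the two happens depends on whether two nodes of an auxiliary graph are connected.

### 3.1 Wiring a switch into a structure

A *switch* $D$ is an undirected graph with two distinguished nodes $s\neq t$. Its *length* is the distance from $s$ to $t$. It is *open* if this distance is infinite.

A *wiring* of a structure $G$ is a triple $\omega=(W,S,T)$, where $W$ is a binary relation on $G$ and $S,T$ are sets of elements. Its *span* is the distance from $S$ to $T$ in the undirected graph given by $W$.

The structure $G\otimes_\omega D$ is defined as follows.

- Its elements are the pairs $(v,a)\in G\times D$ such that $v\in S$ implies $a=s$, and $v\in T$ implies $a=t$.
- A relation holds for $((v_1,a_1),\dots,(v_k,a_k))$ if it holds for $(v_1,\dots,v_k)$ in $G$, and $a_i,a_j$ are equal or adjacent whenever $(v_i,v_j)\in W$.

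The *unwinding* $U(G,\omega)$ is this product for the switch with two isolated nodes $s,t$.

For example, let $\omega(u,v)$ be the wiring with $S=\{u\}$ and $T=\{v\}$ in which $W$ relates all equal or adjacent elements. Its span is the distance from $u$ to $v$. Its unwinding is the disjoint union of $G-v$ and $G-u$.

**Lemma 2.** *Let $\omega$ be a wiring of $G$ and let $D$ be a switch.*

1. *$G\otimes_\omega D\to G$.*
2. *If the length of $D$ is finite and at most the span of $\omega$, then $G\to G\otimes_\omega D$.*
3. *If $D$ is open, then $G\otimes_\omega D$ and $U(G,\omega)$ are homomorphically equivalent.*

*Proof.* For (1), project to the first component. For (2), take a shortest path $s=a_0,\dots,a_\ell=t$ and map $v$ to $(v,a_i)$, where $i=\min(\ell,\mathrm{dist}_W(S,v))$. For (3), the unwinding is a substructure of the product. Conversely, replace each node in the component of $s$ by $s$, and every other node by $t$. ∎

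Our switches will be configuration graphs with the directions of arcs forgotten.

**Lemma 3.** *Suppose that a directed graph has out-degree at most one and that no arc leaves $t$. If $s$ and $t$ are connected in the underlying undirected graph, then there is a directed path from $s$ to $t$.*

*Proof.* The set of nodes with a directed path to $t$ is closed under following arcs in either direction. ∎

### 3.2 Every unbounded problem is sensitive to long switches

The wirings $\omega(u,v)$ do not suffice for arbitrary problems, since the minimal members of an unbounded class may all have small diameter. General wirings do suffice.

**Theorem 4.** *Let $C$ be homomorphism-closed and not bounded. For every $n$ there are $G\in C$ and a wiring $\omega$ of $G$ of span at least $n$ such that $U(G,\omega)\notin C$.*

*Proof idea.* Otherwise we can unwind a member of $C$ again and again without leaving $C$. In the inverse limit of this process no long path survives, so the limit has small tree-depth. A compactness argument transfers this to a quotient of a finite stage. The full proof is in Appendix A.

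## 4 The limits of automated correctness tests

We first fix the target, then the source, and finally consider pairs of finite-template CSPs.

### 4.1 Fixed targets: A dichotomy

**Theorem 5.** *Let $P^\star$ be homomorphism-monotone, over a schema of maximal arity $k$. The following are equivalent.*

1. *$P^\star$ is first-order definable.*
2. *$\mathrm{Reduction?}(P,P^\star,\mathsf{CB}_r)$ is decidable for all $P$ and $r$.*
3. *$\mathrm{Reduction?}(P,P^\star,\mathsf{QF}_d)$ is decidable for all $P$ and $d$.*

*If these conditions fail, there is a source $P$ for which the problem is $\Pi^0_1$-hard for $\mathsf{CB}_{3k}$ and for $\mathsf{QF}_3$. Moreover, $P$ and $P^\star$ reduce to each other by quantifier-free interpretations.*

*Proof.* After complementing if necessary, $P^\star$ is homomorphism-closed.

The implication from (1) to (2) is [6, Theorem 8], which holds for every first-order definable target. To derive (3) from (1), use Rossman's theorem to obtain a set $\mathcal F$ witnessing boundedness, and let $m$ bound the size of its members. By (E), $\rho(G)\in P^\star$ holds exactly if $\rho(G')\in P^\star$ for some induced substructure $G'$ with at most $dm$ elements. If membership in $P$ is not determined by induced substructures in the same way, no candidate is correct. If it is, it suffices to test the finitely many structures with at most $dm$ elements.

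It remains to prove the last two assertions for unbounded $P^\star$. Fix some $F_0\in P^\star$.

*The source.* Extend the target schema by binary symbols $W,E$ and unary symbols $S,T,Z,C_1,C_2$. Elements in neither $C_1$ nor $C_2$ are *data elements*. They induce a structure $G^{\mathrm{data}}$ over the target schema, with a wiring $\omega_G=(W,S,T)$.

Elements in $C_i\setminus C_{3-i}$ are *values of counter $i$*. Among the values of each counter, we expect that

- $E$ has in-degree and out-degree at most one, and
- at most one value satisfies $Z$, and this value has no $E$-predecessor.

Any violation is witnessed by a set of at most three values, which we call a *defect*. Define
$$P=\{G\mid G\text{ has a defect, or }U(G^{\mathrm{data}},\omega_G)\in P^\star\}.$$

*The candidates.* For a machine $M$, let $D_M(G)$ have the nodes $s$, $t$ and all triples $(q,x_1,x_2)$, where $q$ is a state and $x_i$ is a value of counter $i$. It has the following arcs.

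- An arc leads from $s$ to $(q,x_1,x_2)$ if $q$ is initial and both values satisfy $Z$.
- From a triple with a non-halting state, arcs execute the instruction of that state. Increments and decrements move along $E$, and zero tests use $Z$.
- An arc leads from each triple with a halting state to $t$.

Let $\rho_M(G)$ be the disjoint union of $G^{\mathrm{data}}\otimes_{\omega_G}D_M(G)$ and one copy of $F_0$ for each defect.

Every element of $\rho_M(G)$ belongs to a defect, a singleton $\{v\}$, or a set $\{v,x_1,x_2\}$. In the last case, $C_1$ and $C_2$ determine the roles of the three members. So $\rho_M\in\mathsf{CB}_{3k}$ by Observation 1. Indexing the copies of $F_0$ by triples instead of sets gives a homomorphically equivalent interpretation in $\mathsf{QF}_3$. Both are computable from $M$.

*If $M$ does not halt, then $\rho_M$ is correct.* If $G$ has a defect, then $G\in P$ and $\rho_M(G)\in P^\star$. Otherwise, the values of each counter that are reachable from its zero form a simple path. The directed path from $s$ therefore follows the run of $M$ for as long as the required values exist. It never reaches $t$, so $D_M(G)$ is open by Lemma 3. By Lemma 2(3), $\rho_M(G)\in P^\star$ exactly if $G\in P$.

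*If $M$ halts, then $\rho_M$ is incorrect.* Let the counter values form two paths that start in zero and are long enough for the run of $M$. The resulting switch has some finite length $n$, which does not depend on the data elements. Choose the data elements and their wiring by Theorem 4 for this $n$. Then $G\notin P$, while $\rho_M(G)\in P^\star$ by Lemma 2(2).

Finally, any non-halting machine gives a reduction from $P$ to $P^\star$. Leaving all new relations empty gives a reduction from $P^\star$ to $P$. ∎

The lower bound uses only that $P^\star$ is unbounded, and it does not rely on [14]. Combined with [6, Theorem 8], it therefore yields another proof of Rossman's theorem.

### 4.2 Fixed sources: A Rice theorem

The source in Theorem 5 supplies the counters that the machine needs. We now show that every finite-template CSP beyond first-order logic supplies them by itself.

**Theorem 6.** *Let $A$ be a finite structure such that $\mathrm{CSP}(A)$ is not first-order definable.*

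1. *There are a number $d$ and a computable map $M\mapsto\rho_M\in\mathsf{QF}_d$ such that $\rho_M$ reduces $\mathrm{CSP}(A)$ to itself exactly if the machine $M$ does not halt.*
2. *For every problem $P^\star$, either no quantifier-free interpretation reduces $\mathrm{CSP}(A)$ to $P^\star$, or $\mathrm{Reduction?}(\mathrm{CSP}(A),P^\star,\mathsf{QF}_{d'})$ is $\Pi^0_1$-hard for all sufficiently large $d'$.*

An *obstruction* is a structure with no homomorphism to $A$. It is *critical* if none of its proper substructures is an obstruction. Every obstruction contains a critical one. Critical obstructions are connected, because $\mathrm{CSP}(A)$ is closed under disjoint unions.

A quantifier-free formula cannot check that it has seen all neighbours of an element. A reduction can, however, guess a neighbourhood and delete every fact that contradicts the guess. On a critical obstruction, a wrong guess then produces a satisfiable structure.

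Formally, a *pattern* is a pair $(K,Z)$ of a structure $K$ and a set $Z$ of its elements. A *window* for it in $G$ is an injective homomorphism $e\colon K\to G$. We obtain $G|e$ from $G$ by deleting all facts that meet $e(Z)$ and are not images of facts of $K$. The window is *exact* if $G|e=G$.

A formula is *positive* if it is built from relational atoms, equalities and inequalities by $\wedge$, $\vee$ and $\exists$. Positive formulas remain true when elements or facts are added.

A *tape* is a set of *cells* with a first cell and a partial successor function, such that iterating this function from the first cell leads to a cell without successor. The cells visited are necessarily distinct, and their number is the *length* of the tape.

To *define* a tape in a structure, we represent cells, not necessarily uniquely, by tuples of bounded length that carry one of finitely many tags. We require formulas expressing that a tuple represents the first cell, that it represents a cell without successor, and that two tuples represent equal, distinct, or consecutive cells.

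**Lemma 7.** *Let $A$ be as in Theorem 6. There are a class $\mathcal O$ of critical obstructions of unbounded size, two finite sets of patterns called* alarms *and* anchors, *and an integer $c\ge1$ with the following properties.*

1. *A critical obstruction has an exact alarm window if and only if it is not in $\mathcal O$.*
2. *Every member of $\mathcal O$ has an exact anchor window.*
3. *For each anchor there are positive formulas, with the window as parameters, that define a tape whenever $G\in\mathcal O$ and the window is exact. The length $L$ of this tape satisfies $|G|/c\le L<c\,(\mathrm{diam}(G)-1)$.*

*Proof idea.* Pumping yields critical obstructions that look like a fixed periodic strip except at boundedly many vertices. We minimise the number of these exceptions, so that one window can list them all. Everywhere else, a complete neighbourhood can be certified by exhibiting as many edges as the strip allows. The cells are fronts of a breadth-first search along the strip. The full proof is in Appendix B.

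*Proof of Theorem 6.* Part (2) follows from part (1). If $\rho$ reduces $\mathrm{CSP}(A)$ to $P^\star$, then $\rho\circ\rho_M$ does so exactly if $\rho_M$ reduces $\mathrm{CSP}(A)$ to itself. For part (1), fix the data from Lemma 7.

*Running the machine.* Let $e$ be an anchor window in a structure $G$. The graph $D_M(G,e)$ has nodes $s$, $t$ and $(q,h_0,h_1,h_1',h_2,h_2')$, where $q$ is a state and the five *heads* are tagged tuples. Head $h_0$ is a clock. Counter $i$ is the distance on the tape from $h_i'$ to $h_i$. The arcs are as follows.

- An arc leads from $s$ to each node with the initial state and all heads on the first cell.
- If $q$ is not halting and the cell of $h_0$ has no successor, an arc leads to $t$.
- If $q$ is not halting and the cell of $h_0$ has a successor, an arc advances $h_0$ and executes the instruction of $q$. An increment advances $h_i$, a decrement advances $h_i'$, and a zero test compares their cells. The other heads keep their cells.

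Each kind of arc is described by a positive formula whose number of variables does not depend on $M$.

Suppose that $G\in\mathcal O$ and that $e$ is exact, with a tape of length $L$. After identifying nodes that represent the same configuration, the out-degree is at most one. On the directed path from $s$ no head overtakes the clock, so this path follows the run of $M$. Using Lemma 3, we obtain:

- if $M$ does not halt, the switch has length at most $L+1\le c\,(\mathrm{diam}(G)-1)$;
- if $M$ halts in fewer than $L$ steps, the switch is open.

*Shortening the switch and removing quantifiers.* The nodes of $D'_M(G,e)$ are two new nodes $s,t$ and all walks with $c$ steps in $D_M(G,e)$. Each walk comes with witnesses for the existential quantifiers of the arcs it uses. Two walks are adjacent if they share a node. The new nodes $s$ and $t$ are adjacent to the walks through the old $s$ and $t$, respectively.

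This switch is defined by positive quantifier-free formulas, on tuples whose length is bounded independently of $M$. It is open if $D_M(G,e)$ is open. If $D_M(G,e)$ has length at most $c\,(\mathrm{diam}(G)-1)$, then $D'_M(G,e)$ has length at most $\mathrm{diam}(G)$.

*The candidates.* Let $\rho_M(G)$ be the disjoint union of

- $G|e$, for every alarm window $e$, and
- $(G|e)\otimes_{\omega(u,v)}D'_M(G,e)$, for every anchor window $e$ and all elements $u,v$.

For $\omega(u,v)$, the product simply requires the switch nodes within each fact to be pairwise equal or adjacent. So $\rho_M$ is an interpretation by positive quantifier-free formulas. It is computable from $M$, and its dimension is bounded independently of $M$. By Lemma 2(1) we have $\rho_M(G)\to G$, so $\rho_M$ maps $\mathrm{CSP}(A)$ into itself.

*If $M$ does not halt, then $\rho_M$ is correct.* We show that obstructions are mapped to obstructions. By positivity, $\rho_M$ preserves the substructure relation, so it suffices to consider a critical obstruction $G$.

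If $G\notin\mathcal O$, an exact alarm window places a copy of $G$ in $\rho_M(G)$. If $G\in\mathcal O$, take an exact anchor window and elements $u,v$ at distance $\mathrm{diam}(G)$. Lemma 2(2) gives $G\to\rho_M(G)$.

*If $M$ halts, then $\rho_M$ is incorrect.* Suppose that $M$ halts after $n$ steps, and take $G\in\mathcal O$ with $|G|>cn$. We show that every summand of $\rho_M(G)$ maps to $A$.

A summand for an inexact window $e$ maps to the proper substructure $G|e$, and hence to $A$. There is no exact alarm window. For an exact anchor window we have $L>n$, so the switch is open. By Lemma 2(3), the summand maps to the disjoint union of $G-u$ and $G-v$, and hence to $A$. Thus $\rho_M(G)\to A$, although $G$ is an obstruction. ∎

On linearly ordered inputs, a set can be written as an increasing tuple, and a tuple is determined by its set of entries and their ranks. As in [6, Section 4.2], cookbook reductions then coincide with quantifier-free interpretations without congruence, and bounded arity corresponds to bounded dimension. The output of $\rho_M$ can be ordered lexicographically. So Theorem 6 also holds for cookbook reductions of bounded arity on linearly ordered inputs.

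### 4.3 Pairs of constraint satisfaction problems: Decidable cases

The candidates in Theorem 6 can only err on negative instances. For finite-template targets this is unavoidable.

**Proposition 8.** *Given finite structures $A,B$ and $\rho\in\mathsf{QF}$, it is decidable whether $\rho$ maps $\mathrm{CSP}(A)$ into $\mathrm{CSP}(B)$.*

*Proof.* Let $\rho\in\mathsf{QF}_d$, and let $k$ be the maximal arity of the target schema. We may ignore the congruence, since factoring by it preserves homomorphic equivalence.

Let $\mathcal K$ be the class of triples $(G,f,<)$, where $<$ is a linear order and $f\colon G\to A$ is a homomorphism, encoded by unary relations. This class of ordered structures is defined by forbidding structures in which all elements are pairwise adjacent. The Nešetřil–Rödl theorem [13] therefore applies: for all $F,H\in\mathcal K$ and every finite set of colours there is $H'\in\mathcal K$ such that each colouring of the induced copies of $F$ in $H'$ is constant within some induced copy of $H$.

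A *rule* chooses an element of $B$ for $(i,\bar a)$, depending only on the sort $i$ and the atomic type of $\bar a$ in $(G,f,<)$. There are finitely many rules. A rule defines a homomorphism $\rho(G)\to B$ for all members of $\mathcal K$ if it does so for those with at most $kd$ elements. So we can decide whether such a rule exists. If it does, the answer is positive.

Conversely, suppose that the answer is positive. Let $H\in\mathcal K$ be a disjoint union of all members with at most $kd$ elements, up to isomorphism. Obtain $H'$ by applying the theorem once for each isomorphism type with at most $d$ elements, and take a homomorphism $g\colon\rho(H')\to B$.

Colour each set $X$ of at most $d$ elements by the restriction of $g$ to the tuples over $X$, naming elements by their rank in $X$. Within some copy of $H$, the colour depends only on the isomorphism type. There $g$ follows a rule, and this rule works for all members with at most $kd$ elements. ∎

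**Corollary 9.** *Let $A,B$ be finite structures. The problem $\mathrm{Reduction?}(\mathrm{CSP}(A),\mathrm{CSP}(B),\mathsf{QF})$ is decidable if $\mathrm{CSP}(A)$ is first-order definable or if no candidate is correct. In all other cases it is $\Pi^0_1$-complete, already in some bounded dimension.*

*Proof.* Let $\mathrm{CSP}(A)$ be first-order definable. Then its complement is bounded, so there is an $m$ such that every obstruction has an induced obstruction with at most $m$ elements. By (E), correctness on negative instances only has to be tested up to size $m$. Proposition 8 handles the positive instances.

If no candidate is correct, the answer is constant. In the remaining case, hardness is Theorem 6. Membership in $\Pi^0_1$ holds because counterexamples can be enumerated. ∎

The undecidable case includes the self-reductions of 2-SAT, Horn-3-SAT, 3-SAT and $k$-colourability for $k\ge2$. It also includes reductions from 3-SAT to 3-colourability, since the textbook reduction is a quantifier-free interpretation.

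## 5 Summary and discussion

First-order definability is the exact condition for verifiability, both for homomorphism-monotone targets and for sources of reductions between finite-template CSPs. In the undecidable cases, the correct candidates are not recursively enumerable. So no sound proof system with checkable proofs certifies all correct quantifier-free reductions from 3-SAT to 3-colourability. Nor is there a computable bound on the size of a smallest counterexample to an incorrect one.

A complete verifier for such problems must therefore restrict the shape of candidates, and not only their dimension. Such restrictions exist. For the constraint-by-constraint gadget replacements $\gamma$ of CSP theory, one can compute a finite structure $B'$ such that $\gamma(G)\to B$ exactly if $G\to B'$ (see [4]). Correctness then means that $A$ and $B'$ are homomorphically equivalent.

Two questions remain open. We do not know whether Theorem 6 holds for cookbook reductions on unordered inputs, where the heads of the machine cannot be told apart by their ranks. Theorem 5 needs no order. Also, while first-order definability of $\mathrm{CSP}(A)$ is decidable [9], we do not know how to decide the other condition in Corollary 9, namely whether a correct candidate exists.

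## References

1. A. Amarilli and İ. İ. Ceylan. The dichotomy of evaluating homomorphism-closed queries on probabilistic graphs. *Log. Methods Comput. Sci.* 18(1), 2022.
2. M. Bodirsky, M. Pinsker and T. Tsankov. Decidability of definability. *J. Symb. Log.* 78(4), 2013.
3. A. Cuvelier and R. Morvan. A dichotomy theorem for homomorphism problems on automatic structures. arXiv:2602.18238, 2026.
4. V. Dalmau and J. Opršal. Local consistency as a reduction between constraint satisfaction problems. *LICS*, 2024.
5. L. Dorochko and M. Wrona. Constraint satisfaction problems over finitely bounded homogeneous structures: a dichotomy between FO and L-hard. arXiv:2601.22691, 2026.
6. J. Grange, F. Vehlken, N. Vortmeier and T. Zeume. Specification and automatic verification of computational reductions. *MFCS*, 2024. arXiv:2407.04037.
7. J. E. Hopcroft. On the equivalence and containment problems for context-free languages. *Math. Systems Theory* 3, 1969.
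8. B. Klin, E. Kopczyński, J. Ochremiak and S. Toruńczyk. Locally finite constraint satisfaction problems. *LICS*, 2015.
9. B. Larose, C. Loten and C. Tardif. A characterisation of first-order constraint satisfaction problems. *Log. Methods Comput. Sci.* 3(4:6), 2007.
10. B. Larose and P. Tesson. Universal algebra and hardness results for constraint satisfaction problems. *Theor. Comput. Sci.* 410(18), 2009.
11. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
12. J. Nešetřil and P. Ossona de Mendez. *Sparsity: Graphs, Structures, and Algorithms*. Springer, 2012.
13. J. Nešetřil and V. Rödl. Ramsey classes of set systems. *J. Combin. Theory Ser. A* 34(2), 1983.
14. B. Rossman. Homomorphism preservation theorems. *J. ACM* 55(3), 2008.
15. B. Rossman. Equi-rank homomorphism preservation theorem on finite structures. *CSL*, 2025.

## A Appendix for Section 3: Proof of Theorem 4

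A structure has *tree-depth* at most $n$ if its elements can be arranged in a rooted forest with at most $n$ levels such that adjacent elements lie on a common branch. Over a fixed schema there are only finitely many such structures up to homomorphic equivalence [12, 14].

Suppose that, for some $n\ge1$, the class $C$ is closed under unwindings of span at least $n$. Fix $G_0\in C$. We find $F\in C$ of tree-depth at most $n$ with $F\to G_0$. This shows that $C$ is bounded.

**Step 1: Repeated unwinding.** We construct structures $G_i\in C$ and homomorphisms $p\colon G_{i+1}\to G_i$ with the following property.

> (∗) For every walk $v_0,\dots,v_m$ in $G_{i+1}$, the elements $p(v_0)$ and $p(v_m)$ have distance less than $n$ in the graph formed by the steps of the walk $p(v_0),\dots,p(v_m)$.

Given $G_i$, list all triples $(W,x,y)$ in which $W$ is a reflexive symmetric relation on $G_i$ and $\mathrm{dist}_W(x,y)\ge n$. Start with $H=G_i$ and the identity $g\colon H\to G_i$. For each triple in turn, replace $H$ by its unwinding along $(g^{-1}(W),g^{-1}(x),g^{-1}(y))$, and compose $g$ with the projection. Each of these wirings has span at least $n$, so $H$ stays in $C$. The final $H$ and $g$ are $G_{i+1}$ and $p$.

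Suppose that a walk violates (∗). Let $W$ be the reflexive symmetric closure of the steps of its image, and let $x,y$ be the ends of its image. Then $(W,x,y)$ is on the list. Project the walk to the unwinding formed for this triple. Its second component there is constant, yet it starts with $s$ and ends with $t$. This is a contradiction.

**Step 2: Depth.** The *colour* of an element of $G_i$ is its image in $G_0$. For a set $X\subseteq G_i$, let $X-\alpha$ be $X$ without its elements of colour $\alpha$. Components of $X$ are taken in the subgraph of the Gaifman graph induced by $X$.

We say that $X$ has *depth at most $0$* if it is empty. It has *depth at most $k+1$* if for each component $K$ of $X$ there is a colour $\alpha$ such that $K-\alpha$ has depth at most $k$.

If $p(X)\subseteq Y$ and $Y$ has depth at most $k$, then so has $X$. This follows by induction on $k$, because $p$ preserves colours and maps components into components. Also, every set of depth greater than $k$ has a component of depth greater than $k$.

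**Step 3: Some $G_i$ has depth at most $n$.** A *point* is a sequence $x=(x_i)_{i\ge0}$ with $x_i\in G_i$ and $p(x_{i+1})=x_i$. Two points are *close* if their entries are equal or adjacent for every $i$. A *chain* is a finite sequence of points in which consecutive points are close.

A *tower* is a sequence of non-empty connected sets $K_i\subseteq G_i$ with $p(K_{i+1})\subseteq K_i$. Its points are those with $x_i\in K_i$ for all $i$. By König's lemma, every tower has a point.

Any two points $x,y$ of a tower are joined by a chain within the tower. Indeed, applying (∗) to a walk from $x_{i+1}$ to $y_{i+1}$ in $K_{i+1}$ gives a walk with $n$ steps from $x_i$ to $y_i$ in $K_i$. The map $p$ sends such walks to such walks, so König's lemma gives a compatible choice for all $i$.

The next claim adapts the depth-first search argument that bounds tree-depth by the length of a longest path [12].

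*Claim. If all sets of a tower have depth greater than $k$, then each of its points starts a chain of $k+1$ distinct points of the tower.*

This is trivial for $k=0$. Let $k\ge1$, let $x$ be a point of the tower $(K_i)$, and put $\alpha=x_0$. Each set $K_i-\alpha$ has a component of depth greater than $k-1$. By Step 2, $p$ maps each such component at stage $i+1$ into one at stage $i$. König's lemma gives a tower $(K_i')$ of such components, and $x$ is not one of its points.

Take a shortest chain in $(K_i)$ from $x$ to a point of $(K'_i)$. Its points are distinct, and only its last point $x'$ belongs to $(K'_i)$. By induction, $x'$ starts a chain of $k$ distinct points of $(K_i')$. The concatenation has at least $k+1$ distinct points. This proves the claim.

Now suppose that every $G_i$ has depth greater than $n$. As above, König's lemma gives a tower of components of depth greater than $n$. The claim yields a chain of $n+1$ distinct points. Choose $i$ such that their entries in $G_i$ are distinct. Their entries in $G_{i+1}$ form a walk whose image is a simple path with $n$ edges. This contradicts (∗).

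**Step 4: The quotient.** Let $G_i$ have depth at most $n$, and follow the recursive deletion of colours that witnesses this. Whenever the elements of colour $\alpha$ are deleted from a component $K$, merge them into one node. Place this node above the forest obtained from $K-\alpha$. If $K$ has no element of colour $\alpha$, create no node.

Let $F$ be the image of $G_i$ under this merging. Adjacent elements stay in one component until one of them is deleted, so their nodes lie on a common branch. Thus $F$ has tree-depth at most $n$. We have $F\in C$ because $G_i\to F$. We have $F\to G_0$ because only elements of equal colour were merged. ∎

## B Appendix for Section 4: Proof of Lemma 7

Throughout, $A$ is finite and $\mathrm{CSP}(A)$ is not first-order definable. In particular, $A$ is not empty.

### B.1 Periodic critical obstructions

A *strip* is a connected infinite graph $\Gamma$ with a height function $h\colon\Gamma\to\mathbb Z$ and an automorphism $\tau$ such that

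- each level $h^{-1}(i)$ is finite,
- the heights of adjacent vertices differ by at most one, and
- $h(\tau(v))=h(v)+1$ for all $v$.

Given $\Gamma$, an element of a structure is *$R$-exceptional* if its $R$-ball is not isomorphic to an $R$-ball of $\Gamma$.

**Lemma 10.** *There are a strip $\Gamma$ and critical obstructions $O_1,O_2,\dots$ of bounded degree and unbounded size such that, for every $R$, the number of $R$-exceptional elements of $O_j$ is bounded independently of $j$.*

*Proof.* *Narrow obstructions.* This step follows the link construction of [9]. By [9, Theorem 2.5], a finite-template CSP is first-order definable exactly if its critical obstructions have bounded diameter. So for every $n$ there is a critical obstruction $G$ with elements $x,y$ at distance $n$.

Take homomorphisms $f\colon G-x\to A$ and $g\colon G-y\to A$, and set $f(x)=g(y)=*$ for a new symbol $*$. Put $\Lambda=(A\cup\{*\})^2$. Let $G'$ be the image of $G$ under
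$$v\mapsto\bigl(\min(\mathrm{dist}(x,v),n),\,f(v),\,g(v)\bigr)\in\{0,\dots,n\}\times\Lambda .$$
Then $G'$ is an obstruction. Deleting the image of $x$ or of $y$ leaves a structure that maps to $A$, by the second or third coordinate, respectively. So a critical obstruction $O\subseteq G'$ contains both images.

The first coordinate divides $O$ into layers, and each fact lies within two consecutive layers. As $O$ is connected, any two consecutive layers are joined by a fact.

*Pumping.* Call an obstruction *tight* if deleting any one fact makes it satisfiable. Removing the elements that occur in no fact turns a tight obstruction into a critical one. In particular, only one component of a tight obstruction contains facts.

Consider a structure with labelled boundary elements. Its *solution set* is the set of maps from the boundary to $A$ that extend to homomorphisms. Its *behaviour* consists of its solution set and the set of all solution sets obtained by deleting one fact. For a fixed boundary there are finitely many behaviours. When structures are glued along boundaries without sharing facts, their behaviours determine the behaviour of the result, and whether it is tight.

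Assign each fact of $O$ to its lowest layer. The $i$-th *prefix* consists of the layers up to $i$ and the facts assigned to layers below $i$. Its boundary is layer $i$, labelled by $\Lambda$.

If $n$ is large, two prefixes with indices $0<i<i'<n$ have the same boundary labels and the same behaviour. Cutting at these layers gives a decomposition $O=H\cdot X\cdot H'$ in which $H\cdot X$ and $H$ have the same behaviour. Hence $H\cdot X^m\cdot H'$ is tight for all $m\ge1$.

*Isolating one strip.* Glue copies of $X$ indexed by $\mathbb Z$. The height of an element is the index of the copy that contains it outside its right boundary. Consider the components that contain a fact. There is at least one.

None of them is finite, since otherwise two of its translates would be components of $H\cdot X^m\cdot H'$ for large $m$. So each of them meets all sufficiently high levels or all sufficiently low levels, and there are only finitely many. After replacing $X$ by a power, the shift maps each of them onto itself. The Gaifman graph $\Gamma$ of any one of them is then a strip.

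Write $X=X_1\uplus X_2$, where $X_1$ is the part in $\Gamma$. Then $X^m=X_1^m\uplus X_2^m$. Choose $m,p\ge1$ such that $X_1^m$ and $X_1^{m+p}$ have the same behaviour, with both ends as boundary. All structures
$$H\cdot\bigl(X_1^{m+jp}\uplus X_2^m\bigr)\cdot H'$$
are tight. Let $O_j$ be the corresponding critical obstruction. These obstructions have bounded degree and unbounded size. An element of $X_1^{m+jp}$ that is more than $R+1$ copies away from both ends has the same $R$-ball as in $\Gamma$. Only boundedly many elements remain. ∎

### B.2 Local properties of the strip

Fix $\Gamma$ from Lemma 10. A *translate* is an image under a power of $\tau$. Up to translation, $\Gamma$ has finitely many vertices.

**Edge counts.** Choose $g$ such that every vertex of $\Gamma$ is within distance $g$ of a translate of every other vertex. For a vertex $u$ of any graph, let $E(u)$ be the set of edges with an endpoint within distance $g$ of $u$. Let $\mu$ be the maximum of $|E(u)|$ in $\Gamma$.

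**Fronts.** Let $\delta$ be the largest distance in $\Gamma$ between two vertices of the same level. In any graph, a *front* is a pair $(X,Y)$ of disjoint non-empty vertex sets such that any two vertices of $X\cup Y$ have distance at most $2\delta+1$. It *contains* the vertices of $X\cup Y$. Define
$$\mathrm{next}(X,Y)=\bigl(Y,\;N(Y)\setminus(X\cup Y)\bigr)$$
if this pair is a front, and leave it undefined otherwise.

Up to translation, $\Gamma$ has finitely many fronts. So there is a $b$ such that $\mathrm{next}^b$ and $\mathrm{next}^{b+1}$ have the same range in $\Gamma$. In any graph, call a front *old* if it is in the range of $\mathrm{next}^b$. In $\Gamma$, every old front has an old predecessor.

We check that every vertex of $\Gamma$ lies in an old front. For $i\ge1$, let $Y_i$ be the set of vertices at distance exactly $i$ from $\Gamma_0=\{v\mid h(v)\le0\}$. These sets are non-empty.

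Let $u,v\in Y_i$ with $h(u)\le h(v)$. A shortest path from $\Gamma_0$ to $v$ meets the level of $u$ in some vertex $u'$. As $\mathrm{dist}(u,u')\le\delta$, the distance from $\Gamma_0$ to $u'$ is at least $i-\delta$. Hence $\mathrm{dist}(u',v)\le\delta$ and $\mathrm{dist}(u,v)\le2\delta$.

So all pairs $(Y_i,Y_{i+1})$ are fronts, and $\mathrm{next}$ maps each to the following one. Every vertex has a translate in some $Y_i$ with $i>b$, and therefore lies in an old front.

**Choice of the radius.** Choose $R$ so large that, in any graph, the $R$-ball of a vertex $v$ contains and determines

- the sets $E(u)$ for all $u$ within distance $g$ of $v$, and
- the fronts containing $v$, together with all their sequences of up to $b+1$ predecessors.

From now on, *exceptional* means $R$-exceptional. Every non-exceptional element $v$ of any structure inherits two properties from $\Gamma$.

> (L1) All $u$ within distance $g$ of $v$ satisfy $|E(u)|\le\mu$, with equality for at least one $u$.
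>
> (L2) The element $v$ lies in an old front, and every old front containing $v$ has an old predecessor.

### B.3 Alarms and anchors

Let $\Delta$ bound the degrees in Lemma 10. Let $z$ be the least number such that there are arbitrarily large critical obstructions of degree at most $\Delta$ with at most $z$ exceptional elements. It exists by Lemma 10.

Let $n_0>z+1$ be so large that every critical obstruction of degree at most $\Delta$ and size at least $n_0$ has at least $z$ exceptional elements. Section B.5 places one more lower bound on $n_0$, which depends only on $\Gamma$, $\Delta$ and $z$. Let $\mathcal O$ consist of the critical obstructions of degree at most $\Delta$ and size at least $n_0$ with exactly $z$ exceptional elements.

Let $V$ be a set of elements in a structure of degree at most $\Delta$. The *view* of $V$ is the pattern $(K,Z)$ in which $Z$ is the union of the $R$-balls of the elements of $V$, and $K$ consists of $Z$ and all facts that meet $Z$, with their elements. We regard $V$ as marked in the view.

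The inclusion is an exact window for the view. Conversely, an exact window $e$ for it in any structure maps the neighbours of each $w\in Z$ onto the neighbours of $e(w)$. So it maps the $R$-ball of each $v\in V$ isomorphically onto that of $e(v)$. Up to isomorphism, there are finitely many views with $|V|=z+1$.

The *alarms* are, up to isomorphism,

- the patterns $(K,\emptyset)$ where $K$ consists of at most $\Delta+1$ facts and has an element of degree greater than $\Delta$,
- the patterns $(K,\emptyset)$ where $K$ is a critical obstruction with fewer than $n_0$ elements, and
- the views of sets of $z+1$ exceptional elements.

A critical obstruction outside $\mathcal O$ has too large a degree, too few elements, or too many exceptional elements. So it has an exact alarm window. A member of $\mathcal O$ has no exact window of the first or third kind, by definition of $\mathcal O$. It has none of the second kind by criticality. This proves Lemma 7(1).

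The *anchors* are the views, in members of $\mathcal O$, of sets consisting of the $z$ exceptional elements and one further element. Lemma 7(2) is immediate.

For the rest of the proof, fix $G\in\mathcal O$ and an exact anchor window in $G$. We write $V$ for the image of the marked set. It is not empty and contains $z$ exceptional elements. Hence it contains *all* exceptional elements of $G$.

### B.4 Certifying neighbourhoods

We show that a positive formula, depending only on the anchor, expresses in $G$ that the neighbours of $v$ are exactly $y_1,\dots,y_j$.

For $v\in V$, the neighbours can be read off the window. For $v\notin V$, the formula guesses an element $u$ and a graph $J$ of $\mu$ distinct edges, each witnessed by a fact. It requires that, within $J$,

- $v$ and an endpoint of every edge are at distance at most $g$ from $u$, and
- the neighbours of $v$ are exactly $y_1,\dots,y_j$.

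This is a finite disjunction over the possible shapes of $J$.

Any such guess satisfies $J\subseteq E(u)$. By (L1), $J=E(u)$, so $J$ contains all edges at $v$. Conversely, (L1) provides a $u$ for which $J=E(u)$ is a valid guess.

By iterating this formula, a positive formula can list all elements within any fixed distance of a tuple, together with all their neighbours. Thus every property of a tuple that is determined by a neighbourhood of fixed radius in the Gaifman graph can be expressed positively, and so can its negation. This applies to being a front, to the graph of $\mathrm{next}$, and to $\mathrm{next}$ being undefined.

### B.5 The tape

A *start front* is a front that contains an element of $V$. The start fronts $x_1,\dots,x_m$ can be listed from the window. We have $m\ge1$ by (L2), applied to the non-exceptional element of $V$. Let $w$ bound the number $m$, the number of elements in a front, and the number of fronts containing a given element. We can choose $w$ depending only on $\Gamma$, $\Delta$ and $z$.

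*Every cycle of $\mathrm{next}$ contains a start front.* Indeed, if $\mathrm{next}(X,Y)=(Y,Y')$, then $N(Y)\subseteq X\cup Y\cup Y'$. So the union of the fronts on a cycle is closed under taking neighbours. As $G$ is connected, this union is all of $G$ and meets $V$.

The *thread* of $x_i$ is the sequence $x_i,\mathrm{next}(x_i),\dots$, stopped when the next front is undefined or is a start front. By the previous paragraph, each thread is finite and has no repetitions.

The cells of the tape are the pairs $(i,x)$, where $1\le i\le m$ and $x$ is a front. The first cell is $(1,x_1)$. The successor of $(i,x)$ is $(i,\mathrm{next}(x))$ if $\mathrm{next}(x)$ is defined and is not a start front. Otherwise it is $(i+1,x_{i+1})$ if $i<m$, and undefined if $i=m$. Thus the tape runs through the threads in order.

We represent the cell $(i,(X,Y))$ by a tuple listing $X$ and $Y$, with the tag $(i,|X|,|Y|)$. By Section B.4, the tape is defined by positive formulas. It remains to bound its length $L$.

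*Comparison with the size.* Let $v\notin V$. By (L2), $v$ lies in an old front, and we can pass to an old predecessor as long as the current front avoids $V$. Every cycle contains a start front, so this process reaches one. Hence $v$ lies in a front on some thread. Each thread has at most $w|G|$ fronts, so
$$\frac{|G|-z-1}{w}\;\le\;L\;\le\;w^2\,|G|.$$

*Comparison with the diameter.* Some thread $(Y_0,Y_1),\dots,(Y_{\ell-1},Y_\ell)$ has $\ell\ge L/w$ fronts. For $0<i<\ell$ we have $N(Y_i)\subseteq Y_{i-1}\cup Y_i\cup Y_{i+1}$.

Put $j=\lfloor\ell/2\rfloor$ and $D=\mathrm{diam}(G)$. If $D\le j$, then every element of $G$ lies in $Y_{j-D}\cup\dots\cup Y_{j+D}$, and therefore $|G|\le(2D+1)w$. So in all cases
$$\mathrm{diam}(G)\;\ge\;\min\left(\left\lfloor\frac{|G|-z-1}{2w^2}\right\rfloor,\ \frac{|G|/w-1}{2}\right).$$

Put $c=4w^4$. If $n_0$ is large enough in terms of $w$ and $z$, the two displayed bounds give $|G|/c\le L<c\,(\mathrm{diam}(G)-1)$. This proves Lemma 7(3). ∎
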